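\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Jump}[1]{[\![#1]\!]}

\begin{document}

\title[Break-Up of Fluid Threads]{Finite-Time Break-Up of Fluid Threads for a Two-Phase Navier-Stokes-Mullins-Sekerka System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a periodic thread of a viscous incompressible fluid inside a second fluid, with surface tension and diffusion acting at the sharp interface. We prove that the interface becomes singular in finite time whenever the initial energy is smaller than that of the round cylinder of the same volume. This threshold is optimal, the viscosities are arbitrary, and no symmetry is assumed. For a cylinder longer than its circumference, the result covers open sets of arbitrarily small perturbations. The proof rests on a compactness theorem: periodic surfaces of almost constant mean curvature converge, with multiplicity one, to finite unions of spheres and unduloids.
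\end{abstract}
\maketitle

\section{Introduction}

Two incompressible viscous fluids of density one occupy the parts $\Omega^+(t)$ and $\Omega^-(t)$ of a three-dimensional container $\Omega$. They meet along the surface $\Gamma(t)=\partial\Omega^+(t)$, which does not touch $\partial\Omega$. Their velocity is $v$, their pressure is $p$, and the stress is $T(v,p)=2\eta^\pm Dv-pI$ with viscosities $\eta^\pm>0$. Besides being carried by the flow, mass diffuses along the gradient of a chemical potential $\mu$.

Let $\nu$ be the exterior unit normal of $\Omega^+(t)$ and $V$ the normal velocity. Let $H$ be the sum of the principal curvatures, taken positive for balls, and let $\Jump{\cdot}$ denote the outer minus the inner trace on $\Gamma(t)$. The equations are
\begin{alignat}{2}
\partial_tv+v\cdot\nabla v-\Div T(v,p)&=0&\quad&\text{in }\Omega^\pm(t),\label{eq:1}\\
\Div v=0,\qquad\Delta\mu&=0&&\text{in }\Omega^\pm(t),\\
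\Jump v=0,\qquad\Jump{T(v,p)}\nu&=\sigma H\nu&&\text{on }\Gamma(t),\\
V-\nu\cdot v&=m\Jump{\nu\cdot\nabla\mu}&&\text{on }\Gamma(t),\\
\mu&=\sigma H&&\text{on }\Gamma(t),\\
v=0,\qquad\nu_\Omega\cdot\nabla\mu&=0&&\text{on }\partial\Omega,\label{eq:6}
\end{alignat}
with surface tension $\sigma>0$ and mobility $m>0$. The choice $m=0$ gives the classical two-phase Navier-Stokes problem. Deleting the fluid equations and setting $v=0$ gives the Mullins-Sekerka flow.

Abels and R\"oger \cite{AR} constructed global weak solutions of \eqref{eq:1}--\eqref{eq:6}. Abels and Wilke \cite{AW} obtained strong solutions for short times, and for all times near a sphere. For the Mullins-Sekerka flow, see \cite{ES} for classical solutions, \cite{LS} for weak solutions, and \cite{FHLS,FJM} for the relation between the two. Little is known about singularities of a connected interface. Very recently Fusco, Julin and Morini \cite{FJM} showed that, under the Mullins-Sekerka flow in a large torus, a set which is not diffeomorphic to a ball becomes singular if its area is less than that of two balls of half its volume. We know of no such result for the coupled system.

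The classical mechanism for the loss of connectedness is the capillary break-up of a thread. Plateau \cite{Pl} observed that a cylinder of radius $r$ and period $L>2\pi r$ can lower its area at fixed volume. The linear instability was computed by Rayleigh \cite{Ra}, by Tomotika \cite{To} for two viscous fluids, and by Nichols and Mullins \cite{NM} for diffusion. That the instability really ends in a rupture after finite time is the basis of Siggia's theory of coarsening in binary fluids \cite{Si}. This is supported by experiments, computations and asymptotics, cf.\ \cite{Eg}. It does not follow from instability: the thread might approach another equilibrium, or thin forever.

Our purpose is to prove that for \eqref{eq:1}--\eqref{eq:6} Plateau's comparison of areas decides the nonlinear problem. Consider an $L$-periodic thread with volume $\pi r^2L$ per period. If
\begin{equation}\label{eq:Plateau}
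\cE_0:=\frac12\int_\Omega|v_0|^2\,dx+\sigma\cH^2(\Gamma(0))<\sigma\,2\pi rL,
\end{equation}
then its interface cannot stay regular beyond a time $C/(m\sigma)$, where $C$ does not depend on the viscosities (Theorem~\ref{thm:Main}). The cylinder at rest is a global solution with equality in \eqref{eq:Plateau}, so the constant cannot be improved. The velocity is only required to have finite energy and dissipation. Thus the singularity is one of the interface, whatever the regularity of the Navier-Stokes equations may be.

We prove three further results. For the flat flows of the Mullins-Sekerka problem, which exist for all times, the thread actually falls apart: a gap of definite width opens (Theorem~\ref{thm:Flat}). Slightly above the threshold, and for $L\notin2\pi r\mathbb N$, a thread can avoid a singularity only by returning to the cylinder (Theorem~\ref{thm:Near}). Finally, in bounded domains the solutions of \cite{AW} have a finite lifespan for an open set of interfaces diffeomorphic to a sphere (Theorem~\ref{thm:Dumbbell}).

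As in \cite{JN,FJM}, we use that a long-lived solution has almost constant mean curvature at most times. The difficulty is to identify the limits of such surfaces, since a priori they may contain hidden films and singular sets. For compact surfaces in $\R^3$ this was done by Delgadino and Maggi \cite{DM} and by Julin and Niinikoski \cite{JN}. Their proofs use the equality case of the Heintze-Karcher inequality, which is of no help here because that inequality is strict for a cylinder. The classification of smooth periodic surfaces by Korevaar, Kusner and Solomon \cite{KKS} uses moving planes, and needs a regularity which the limits are not known to have.

We replace both tools by an integral inequality which compares the normals at the two ends of a horizontal chord. It expresses the first variation of area under continuous Steiner symmetrization. The idea of deriving symmetry from this deformation is due to Brock \cite{Br}. We combine it with a touching principle for the limit, obtained by an Alexandrov-Bakelman-Pucci argument in the spirit of Sch\"atzle \cite{Sch}.

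Our method has limits. The constant $C$ comes from compactness, the profile of the singularity is not determined, and nothing is asserted for $m=0$.

The paper is arranged as follows. Section~\ref{sec:Prelim} fixes the class of solutions and shows how the dissipation controls the curvature. The compactness theorem is proved in Section~\ref{sec:CMC} and applied to the break-up of threads in Section~\ref{sec:Break}. Section~\ref{sec:Qual} treats energies near the threshold and bounded domains. An inequality for the area of unduloids is proved in the appendix.

\section{Preliminaries}\label{sec:Prelim}

\subsection{Notation and Class of Solutions}

Let $\T_L=\R/L\mathbb Z$ and $M=\R^2\times\T_L$, with points $x=(x',z)$. The $z$-direction is called vertical. We write $A_z=\{x':(x',z)\in A\}$, and $B'_R(c)$ for an open disc in $\R^2$. If $E$ has a $C^2$-boundary, then $P(E)=\cH^2(\partial E)$. A \emph{solid unduloid} is a set $\{|x'-c|<\rho(z)\}\subset M$, with $\rho>0$ smooth, whose boundary has constant mean curvature. Round cylinders are included. A \emph{thread} is an open set containing a closed curve which winds around $\T_L$. A thread meets every horizontal plane.

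Fix $r,L>0$. A \emph{periodic container} is either
\begin{itemize}
\item a tube $\Omega=\omega\times\T_L$ with a bounded smooth domain $\omega\subset\R^2$, or
\item a box $\Omega=\T_\Lambda^2\times\T_L$ with $\Lambda\geq\Lambda_0(r,L)$, where $\Lambda_0$ is chosen in Lemma~\ref{lem:Curv}.
\end{itemize}
In Theorem~\ref{thm:Dumbbell}, $\Omega$ will instead be a bounded domain in $\R^3$.

A \emph{regular solution} on $[0,T)$ consists of open sets $\Omega^+(t)\Subset\Omega$ with $C^2$-boundaries, related by an isotopy of $\Omega$, of a solenoidal $v\in L^\infty(0,T;L^2)$ with $\nabla v\in L^2(0,T;L^2)$ and $v|_{\partial\Omega}=0$, and of potentials $\mu(t)\in H^1(\Omega)$. We require that $\mu=\sigma H$ on $\Gamma(t)$ for a.e.\ $t$, that
\begin{equation}\label{eq:Transport}
\frac d{dt}\int_{\Omega^+(t)}\varphi\,dx=\int_{\Omega^+(t)}v\cdot\nabla\varphi\,dx-m\int_\Omega\nabla\mu\cdot\nabla\varphi\,dx
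\end{equation}
in the sense of distributions for all $\varphi\in C^1(\overline\Omega)$, and that for a.e.\ $t$
\begin{equation}\label{eq:Energy}
\frac12\|v(t)\|_{L^2}^2+\sigma P(\Omega^+(t))+\int_0^t\!\!\int_\Omega\big(2\eta^\pm|Dv|^2+m|\nabla\mu|^2\big)\,dx\,ds\leq\cE_0.
\end{equation}
By \eqref{eq:Transport} the volume of $\Omega^+(t)$ is constant. Strong solutions of \eqref{eq:1}--\eqref{eq:6}, in particular those of \cite{AW}, are regular solutions: test \eqref{eq:1} with $v$, test $\Delta\mu=0$ with $\mu$ and $\varphi$, and use $\frac d{dt}P=\int_\Gamma HV$. Classical Mullins-Sekerka flows are regular solutions with $v=0$. The momentum equation will enter only through \eqref{eq:Energy}.

We use standard facts on sets of finite perimeter \cite{Ma}, and the following results on two-dimensional varifolds \cite{Al,Sim}.
\begin{enumerate}
\item[(V1)] Integral varifolds with bounded mass and first variation subconverge to an integral varifold. If they are closed $C^2$-surfaces with $H$ bounded in $L^4$, then they satisfy a uniform lower density bound and converge to the support of the limit in the Hausdorff distance.
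\item[(V2)] An integral varifold with bounded mean curvature has density $\theta\geq1$ at every point of its support. Near a point with $\theta=1$ it is a $C^{1,\alpha}$-surface of multiplicity one. Surfaces as in (V1) converge near such a point in $C^1$ as single graphs.
\item[(V3)] The support of a stationary integral varifold is a smooth minimal surface near each point of a dense subset.
\end{enumerate}

\subsection{Density and Curvature Estimates}

Let $\Gamma=\partial E$ be of class $C^2$ and $H=\mu|_\Gamma$ with $\mu\in H^1$. Then
\begin{equation}\label{eq:GT}
\int_\Gamma\Div_\Gamma X\,d\cH^2=\int_E\Div(\mu X)\,dx\qquad\text{for all }X\in C^1.
\end{equation}
If $\Omega$ has a boundary, we extend $\mu$ to the surrounding space by a bounded extension operator. The next lemma is due to Sch\"atzle \cite{Sch}.

\begin{lemma}\label{lem:Mono}
Let $A(s)=\cH^2(\Gamma\cap B_s(x_0))$. For $0<s<\rho$, with $\rho$ less than half of each period,
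\[
s^{-2}A(s)\leq\rho^{-2}A(\rho)+C\rho^{1/2}\big(\|\mu\|_{L^6(B_\rho(x_0))}+\|\nabla\mu\|_{L^2(B_\rho(x_0))}\big)
\]
with a universal constant $C$.
\end{lemma}

\begin{proof}
Let $x_0=0$. The monotonicity identity \cite[\S17]{Sim} and the divergence theorem give
\[
\big(t^{-2}A(t)\big)'\geq-t^{-3}\int_{\Gamma\cap B_t}\mu\,x\cdot\nu=-t^{-3}\int_{E\cap B_t}\Div(\mu x)+t^{-2}\int_{E\cap\partial B_t}\mu.
\]
Integrate over $(s,\rho)$ and apply H\"older's inequality.
\end{proof}

\begin{lemma}\label{lem:Curv}
Let $\Omega$ be a periodic container. Let $E_k\Subset\Omega$ have $C^2$-boundaries $\Gamma_k$, with $|E_k|=\pi r^2L$ and $P(E_k)\leq4\pi rL$. Suppose that $H_k=\mu_k|_{\Gamma_k}$ and $\|\nabla\mu_k\|_{L^2(\Omega)}\to0$. Then along a subsequence $\|H_k-\lambda\|_{L^4(\Gamma_k)}\to0$ for some $\lambda\in\R$. Moreover, after horizontal translations the $E_k$ can be regarded as uniformly bounded subsets of $M$.
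\end{lemma}

\begin{proof}
Let $\bar\mu_k$ be the mean value of $\mu_k$. Then $\mu_k-\bar\mu_k\to0$ in $H^1$. In a tube, \eqref{eq:GT} with $X=(x',0)$ shows that $\bar\mu_k$ is bounded.

In a box we need a bound which does not depend on $\Lambda$. Divide $\Omega$ into cells $Q$ with sides between $\frac12\min(1,L)$ and $\min(1,L)$. Summing the inequalities $|E_k\cap Q|^{2/3}\leq C(\cH^2(\Gamma_k\cap Q)+|E_k\cap Q|)$, we find a cell with $|E_k\cap Q|\geq c_1=c_1(r,L)>0$. Let $a_k(s)$ be the area of $E_k\cap\{x_1=s\}$, and take $X=(\psi_k(x_1),0,0)$ with
\[
\psi_k'(s)=\int_{s-1}^{s+1}a_k-\frac{2|E_k|}\Lambda.
\]
For large $\Lambda$ we have $|\psi_k'|\leq|E_k|$ and $\int_{E_k}\Div X\geq c_1^2-2|E_k|^2/\Lambda\geq c_1^2/2$. So \eqref{eq:GT} gives $\limsup|\bar\mu_k|\leq C(r,L)$.

In both cases $\mu_k\to\lambda$ in $H^1$ along a subsequence. Lemma~\ref{lem:Mono} yields $\cH^2(\Gamma_k\cap B_s(x))\leq Cs^2$ for all small balls. Under this bound $\int_{\Gamma_k}|f|\leq C\|f\|_{W^{1,1}}$ by the trace inequality of Meyers and Ziemer \cite{MZ}. With $f=(\mu_k-\lambda)^4$ and $H^1\hookrightarrow L^6$ we obtain $\|H_k-\lambda\|_{L^4(\Gamma_k)}\leq C\|\mu_k-\lambda\|_{H^1}\to0$.

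The last assertion needs a proof only for a box. Let $s\to0$ in Lemma~\ref{lem:Mono}. We find $\rho_0=\rho_0(r,L)$ such that $\cH^2(\Gamma_k\cap B_{\rho_0}(x))\geq\rho_0^2$ for $x\in\Gamma_k$ and large $k$. Hence $\Gamma_k$ is covered by at most $4\pi rL/\rho_0^2$ balls of radius $2\rho_0$. If $\Lambda_0$ is large, there are slabs $\{x_1\in J_1\}$ and $\{x_2\in J_2\}$ of unit width which miss $\Gamma_k$. Their volume exceeds $|E_k|$, so they miss $E_k$. We cut the box open along them.
\end{proof}

\section{Periodic Surfaces of Almost Constant Mean Curvature}\label{sec:CMC}

This section is independent of the evolution problem. Its main result is the following.

\begin{theorem}\label{thm:CMC}
Let $E_k\subset B'_{R_0}(0)\times\T_L$ be open sets with $C^2$-boundaries $\Gamma_k$. Assume that $\inf_k|E_k|>0$, $\sup_kP(E_k)<\infty$, and
\[
\|H_k-\lambda\|_{L^4(\Gamma_k)}\to0
\]
for some $\lambda\in\R$. Then $\lambda>0$, and there are pairwise disjoint sets $U_1,\dots,U_N\subset M$, each a ball or a solid unduloid of mean curvature $\lambda$, such that along a subsequence
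\[
E_k\to\bigcup_iU_i\ \text{ in }L^1,\qquad P(E_k)\to\sum_iP(U_i),
\]
and $\Gamma_k\to\bigcup_i\partial U_i$ in the Hausdorff distance.
\end{theorem}

We start with the chord inequality. For a horizontal vector $e\neq0$ let $R_e$ be the linear reflection across $e^\perp$. Let $|e|=1$, and label the lines parallel to $e$ by $y\in\R\times\T_L$. If $E$ is bounded and of class $C^2$, almost every such line crosses $\partial E$ transversally. It then meets $E$ in finitely many segments $(a,b)$ with $a\cdot e<b\cdot e$, which we call \emph{chords}. Put
\[
\cD(E,e)=\int\sum_{\text{chords }(a,b)}|\nu(b)-R_e\nu(a)|^2\,dy.
\]

\begin{lemma}\label{lem:Chord}
If $E\subset B'_{R_0}(0)\times\T_L$ is of class $C^2$, then for every $\lambda\in\R$ and every horizontal unit vector $e$
\[
\cD(E,e)\leq2R_0\int_{\partial E}|H-\lambda|\,d\cH^2.
\]
\end{lemma}

\begin{proof}
By Whitney's theorem \cite{Wh,GG}, $\partial E$ is a $C^2$-limit of smooth surfaces whose projection along $e$ is a stable map. The critical values of such a map form finitely many smooth arcs and finitely many points, and above each point of an arc there is exactly one critical point, a fold. Under this approximation the chords and normals converge on almost every line. By Fatou's lemma we may therefore assume that $\partial E$ is such a surface.

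Off the critical values, the ends of a chord are given by smooth functions $\alpha(y)=a\cdot e$ and $\beta(y)=b\cdot e$. With $\tau(q)=q/\sqrt{1+|q|^2}$ we have $H(a)=\Div\tau(\nabla\alpha)$ and $H(b)=-\Div\tau(\nabla\beta)$. Thus
\[
I:=-\int\sum(\alpha+\beta)\Div\big(\tau(\nabla\alpha)+\tau(\nabla\beta)\big)\,dy=\int\sum(\alpha+\beta)\big(H(b)-H(a)\big)\,dy.
\]
Since $H(b)-H(a)=(H(b)-\lambda)-(H(a)-\lambda)$, we get $I\leq2R_0\int_{\partial E}|H-\lambda|$.

Now integrate by parts in each component of the set of regular values. This is allowed: the fields $(\alpha+\beta)(\tau(\nabla\alpha)+\tau(\nabla\beta))$ are bounded, have integrable divergence, and extend continuously to the open arcs. We obtain
\[
I=\int\sum\big(\tau(\nabla\alpha)+\tau(\nabla\beta)\big)\cdot\nabla(\alpha+\beta)\,dy+\int_{\text{arcs}}j\,d\cH^1.
\]
Here $n$ is the normal of the arc pointing to the side with two more crossings, and $j$ is the jump of $\sum(\alpha+\beta)(\tau(\nabla\alpha)+\tau(\nabla\beta))\cdot n$ in the direction $n$.

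The two new crossings $s_1<s_2$ tend to a common value $s$ on the arc, and $\tau(\nabla s_1)\cdot n\to-1$, $\tau(\nabla s_2)\cdot n\to1$. If they bound a new chord, then $j=0$. Otherwise they split a chord $(\alpha,\beta)$ into $(\alpha,s_1)$ and $(s_2,\beta)$. With $t_\alpha=\tau(\nabla\alpha)\cdot n$ and $t_\beta=\tau(\nabla\beta)\cdot n$, both in $[-1,1]$, we find
\begin{align*}
j&=(\alpha+s)(t_\alpha-1)+(s+\beta)(1+t_\beta)-(\alpha+\beta)(t_\alpha+t_\beta)\\
&=(\beta-s)(1-t_\alpha)+(s-\alpha)(1+t_\beta)\geq0.
\end{align*}

Finally let $q_1=\nabla\beta$, $q_2=-\nabla\alpha$, $w_i=\sqrt{1+|q_i|^2}$ and $\nu_i=(-q_i,1)/w_i$. Then $\nu_1=\nu(b)$, $\nu_2=R_e\nu(a)$, and
\[
\big(\tau(q_1)-\tau(q_2)\big)\cdot(q_1-q_2)=\frac{w_1+w_2}2\,|\nu_1-\nu_2|^2\geq|\nu_1-\nu_2|^2.
\]
Hence $I\geq\cD(E,e)$.
\end{proof}

From now on the assumptions of Theorem~\ref{thm:CMC} are in force. Along a subsequence, $E_k\to E$ in $L^1$, and $\Gamma_k$ converges to an integral varifold $W$ with support $\Sigma$ and density $\theta$. By (V1), $\Gamma_k\to\Sigma$ in the Hausdorff distance. Moreover $|D\chi_E|\leq\|W\|$ and
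\begin{equation}\label{eq:FV}
\int\Div_\Sigma X\,d\|W\|=\lambda\int_E\Div X\,dx\qquad\text{for all }X\in C^1.
\end{equation}
So $W$ has bounded mean curvature. The choice $X=(x',0)$ gives
\begin{equation}\label{eq:Virial}
\int(1+\nu_z^2)\,d\|W\|=2\lambda|E|,
\end{equation}
where $\nu_z$ is the vertical component of a unit normal. In particular $\lambda>0$.

The function $\chi_E$ is a.e.\ constant on each component of $M\setminus\Sigma$. Let $\cU$ be the union of the components on which it equals one. Then $E=\cU$ up to a null set, and every compact subset of $\cU$ lies in $E_k$ for large $k$.

We call $x\in\Sigma$ \emph{regular} if $\theta(x)=1$. By (V2), $\Gamma_k\to\Sigma$ in $C^1$ near such a point. There $\cU$ lies on exactly one side of $\Sigma$. By \eqref{eq:FV}, $\Sigma$ has mean curvature $\lambda$ there and is real analytic.

\begin{lemma}\label{lem:Touch}
\begin{enumerate}
\item[(i)] Let $O$ be an open set with $C^2$-boundary near $x_0\in\partial O\cap\Sigma$, and let $O\subset\cU$ near $x_0$. Then $H_{\partial O}(x_0)\geq\lambda$.
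\item[(ii)] If $G$ is open and $|G\setminus E|=0$, then $G\subset\cU$.
\item[(iii)] If $B'_R(c)\subset\cU_{z_0}$, then $\cU$ contains the lens $\{|x'-c|^2<R^2-\frac4\lambda|z-z_0|\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $H_{\partial O}(x_0)<\lambda$. Choose orthonormal coordinates $(y,s)$ at $x_0$ in which $O=\{s<\varphi(y)\}$ locally, with $\varphi(0)=0$ and $\nabla\varphi(0)=0$. There are $\eps>0$ and a quadratic form $q$ with $-\Delta q<\lambda$ and $\varphi\geq q+\eps|y|^2$ near $0$. Fix a small cylinder $Z=\{|y|\leq\rho,\,|s|\leq\rho\}$ and then a small $\xi_0>0$, such that for $|\xi|\leq\xi_0$ the graph of $q+\xi\cdot y$ has mean curvature at most $\lambda$ over $|y|\leq\rho$.

The function $g_\xi=s-q(y)-\xi\cdot y$ vanishes at $x_0$, and it is at least $\eps\rho^2/2$ on $\Sigma\cap\partial Z$. Hence, for large $k$ and all $|\xi|\leq\xi_0$, the minimum of $g_\xi$ over $\Gamma_k\cap Z$ is attained in the interior of $Z$. The part of $Z$ where $g_\xi$ is below this minimum is connected, misses $\Gamma_k$, and contains the bottom of $Z$. So it lies in $E_k$.

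Near a minimum point, $E_k$ is therefore the subgraph of a function $u$. At that point $\nabla(u-q)=\xi$ and $D^2(u-q)\geq0$, and
\[
c\,\Delta(u-q)\leq\operatorname{tr}\big(D\tau(\nabla u)\,D^2(u-q)\big)\leq\lambda-H_k.
\]
Thus $0\leq\det D^2(u-q)\leq C(\lambda-H_k)^2$. The map $\nabla(u-q)$ takes the set of minimum points onto the disc $|\xi|\leq\xi_0$. The area formula gives $\pi\xi_0^2\leq C\int_{\Gamma_k}(\lambda-H_k)^2\to0$, a contradiction.

(ii) By \eqref{eq:FV}, $W$ is stationary in $G$. If $\Sigma\cap G\neq\emptyset$, then by (V3) it contains a smooth minimal piece with $\cU$ on both sides. This contradicts (i).

(iii) We work in the covering space $\R^3$. For $R'<R$ and $t\geq0$ let
\[
K_t=\big\{|x'-c|\leq R',\ 0\leq z-z_0\leq t\,(R'^2-|x'-c|^2)\big\}.
\]
The upper boundary of $K_t$ has mean curvature at most $4t$, and $K_0\subset\cU$. By (i) there is no first $t<\lambda/4$ at which $K_t$ meets $\Sigma$. Let $t\uparrow\lambda/4$ and $R'\uparrow R$, and argue in the same way below the disc.
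\end{proof}

At $\cH^2$-almost every point, $E$ has a Lebesgue density $\Theta\in\{0,\frac12,1\}$. Up to a null set, $\Theta=\frac12$ exactly on the reduced boundary $\partial^*E$.

\begin{lemma}\label{lem:Mult}
For $\cH^2$-almost every $x\in\Sigma$ whose approximate tangent plane is not horizontal, we have $\theta(x)\leq2\Theta(x)$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the tangent plane and $\nu_0$ its normal. Choose a horizontal unit vector $e$ with $0<\nu_0\cdot e<1$. By Lemma~\ref{lem:Chord} and a diagonal argument, there are dilations $\tilde E_j$ of sets $E_{k_j}$ about $x$ with the following properties:
\begin{itemize}
\item $\partial\tilde E_j$ converges as a varifold to $\Pi$ with multiplicity $\theta(x)$;
\item $\tilde E_j$ converges in $L^1_{loc}$ to the union of $2\Theta(x)$ of the two half-spaces bounded by $\Pi$;
\item $\cD(\tilde E_j,e)\to0$.
\end{itemize}
Consider the segments $\{p+te:|t|\leq1\}$ with $p\in\Pi$, $|p|\leq1$. We count their crossings with $\partial\tilde E_j$ and average over $p$. By the area formula, this average tends to $\theta(x)$. By varifold convergence, the crossings with $|t|>\frac12$ contribute $o(1)$. So do those whose normal is outside a fixed small neighborhood of $\pm\nu_0$.

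Suppose that a chord $(a,b)$ has both ends on the segment and both normals in this neighborhood. Then $\nu(b)$ is close to $\nu_0$ and $\nu(a)$ is close to $-\nu_0$. Hence $|\nu(b)-R_e\nu(a)|$ is close to $2\sqrt{1-(\nu_0\cdot e)^2}>0$. Such chords contribute $o(1)$ because $\cD(\tilde E_j,e)\to0$. Therefore all chords with both ends on the segment contribute $o(1)$.

Each remaining crossing with $|t|\leq\frac12$ is the end of a chord which leaves the segment. There is at most one such chord on each side, and it covers the part $\frac12\leq|t|\leq1$ of that side. If the limit of $\tilde E_j$ is empty on that side, this happens only for a set of $p$ of measure $o(1)$. So $\theta(x)\leq2\Theta(x)$.
\end{proof}

A \emph{segment of revolution} is a set $U=\{|x'-c|<R(z),\ z\in I\}\subset\cU$, with $I$ an open interval and $R>0$ smooth, whose lateral boundary $\partial'U$ lies in $\Sigma$ and has mean curvature $\lambda$. For $z\in I$ the disc $U_z$ is a component of $\cU_z$.

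\begin{lemma}\label{lem:Patch}
Let $x_0$ be a regular point whose tangent plane is not horizontal. Then a neighborhood of $x_0$ in $\Sigma$ lies on the lateral boundary of a segment of revolution.
\end{lemma}

\begin{proof}
Let $S$ be a small neighborhood of $x_0$ in $\Sigma$ whose slices $S_z$, $z\in I$, are analytic arcs. By Fubini's theorem, $\int_{S^1}\cD(E_k,e)\,de=\int\cD_k(z)\,dz$, where $\cD_k(z)$ collects the lines at height $z$. The left side tends to zero by Lemma~\ref{lem:Chord}. By Sard's theorem, the coarea formula and Fatou's lemma, for a.e.\ $z\in I$ there is a subsequence along which $\cD_k(z)\to0$, $(E_k)_z\to E_z$ in $L^1$, and the slices $(\Gamma_k)_z$ are $C^2$-curves of bounded length.

Fix such a $z$. Parametrize $S_z$ by arc length, $\gamma\colon J\to\R^2$, and the nearby arcs of $(\Gamma_k)_z$ by maps $\gamma_k\to\gamma$ in $C^1$. Call $(b,\omega)\in\R^2\times S^2$ \emph{exact} if
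\begin{equation}\label{eq:Exact}
\nu(\gamma(s))=R_{b-\gamma(s)}\,\omega
\end{equation}
on a set of $s$ of positive measure. By analyticity, \eqref{eq:Exact} then holds whenever $\gamma(s)\neq b$. Its vertical component shows that $\nu_z$ is constant on $S_z$. Its horizontal component shows that $\omega'\neq0$ and that
\[
g(x')=\frac{(b-x')\cdot\omega'}{|b-x'|^2}
\]
is constant on $S_z$, because $\nabla g=-R_{b-x'}\omega'/|b-x'|^2$. The level sets of $g$ are circles or a line through $b$. So, if an exact pair exists, then $S_z$ lies on a circle or line $K$, and $b\in K$ for all exact pairs.

Fix a small $\kappa>0$. For $s\in J$ and $e\in S^1$ with $\nu(\gamma(s))\cdot e\leq-\kappa$, let $b_k(s,e)$ be the far end of the chord of $E_k$ which starts at $\gamma_k(s)$ in the direction $e$. For large $k$ these chords have length at least $d=d(\kappa)>0$. Since $\cD_k(z)\to0$,
\begin{equation}\label{eq:Defect}
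|\nu_k(\gamma_k(s))-R_e\nu_k(b_k(s,e))|\to0\qquad\text{in measure with respect to }ds\,de.
\end{equation}
We claim that the distance of $(b_k,\nu_k(b_k))$ from the set of exact pairs tends to zero in measure. In particular, that set is not empty.

Suppose not. Then, along a subsequence, there are sets of $(s,e)$ of measure at least $c>0$ on which this distance is at least $c$ and the quantity in \eqref{eq:Defect} tends to zero uniformly. In the variables $(s,b_k)$ we have $ds\,de\leq d^{-1}ds\,d\cH^1(b_k)$, and $(\Gamma_k)_z$ has bounded length. By Fubini's theorem there is a single point $\hat b_k$ which is the end of such a chord for all $s$ in a set $J_k$ with $|J_k|\geq c'>0$. Pass to a limit $(b,\omega)$ of $(\hat b_k,\nu_k(\hat b_k))$. Then \eqref{eq:Exact} holds on $\limsup J_k$, which has measure at least $c'$. So $(b,\omega)$ is exact, a contradiction. The claim follows.

Thus $b_k(s,e)$ approaches $K$ while staying at distance at least $d$ from $\gamma_k(s)$. The chord is transversal to $K$ at its starting point. Hence $K$ is a circle, it lies on the inner side of $S_z$, and the chord converges in measure to the corresponding chord of $K$. Let $\kappa\to0$. The chords from one point of $S_z$ sweep out the disc bounded by $K$. Therefore $K\subset\Sigma_z$, and the disc lies in $E_z$ up to a null set.

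This holds for a.e.\ $z\in I$, with radii at most $R_0$. By continuity every $S_z$ is an arc of a circle with center $c(z)$ and radius $R(z)$, both smooth in $z$, and $\nu_z$ is constant on it. Let $n$ be the normal of the arc in the plane. Then $\nu$ is parallel to $(n,-R'-c'\cdot n)$. So $c'\cdot n$ is constant along the arc, which forces $c'=0$. The solid $U=\{|x'-c|<R(z),\ z\in I\}$ lies in $E$ up to a null set, and hence in $\cU$ by Lemma~\ref{lem:Touch}(ii). Its lateral boundary lies in the closed set $\Sigma$. It has mean curvature $\lambda$ because $S$ does.
\end{proof}

\begin{lemma}\label{lem:Slices}
For almost every $z$, each component of $\cU_z$ is a slice of a segment of revolution.
\end{lemma}

\begin{proof}
Let $U$ be a segment of revolution over $I$. We first show that almost every point of $\partial'U$ is regular. Otherwise, by Lemma~\ref{lem:Mult}, there is a set $A\subset\partial'U$ of positive area on which $\theta=2$ and $\Theta=1$.

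In the slab over $I$, let $W'$ be $W$ minus the surface $\partial'U$. This is an integral varifold, and it satisfies \eqref{eq:FV} with $E\setminus U$ in place of $E$. We have $|D\chi_{E\setminus U}|\leq\|W'\|$. Off $\partial'U$ this is clear. On $\partial'U$ it holds because points with $\Theta=1$ are not regular. So $W'$ has bounded mean curvature, and its density is one on $A$.

By (V2), near a density point of $A$ the varifold $W'$ is a surface $S'$ of multiplicity one. The set $E\setminus U$ has density $\frac12$ at that point, so it lies on exactly one side of $S'$. Hence $S'$ is smooth, with mean curvature $\lambda$ with respect to $E\setminus U$. The smooth surfaces $S'$ and $\partial'U$ coincide on a set of positive area, with opposite exterior normals. This gives $\lambda=-\lambda$, which is impossible.

By Lemma~\ref{lem:Patch}, countably many segments of revolution account for all regular points with a non-horizontal tangent plane. By Lemma~\ref{lem:Mult}, almost every non-horizontal point of $\partial^*E$ is of this kind. We now slice $E$ and apply the coarea formula. For a.e.\ $z$, the set $\partial^*(E_z)$ agrees up to an $\cH^1$-null set with the union of the circles $\partial U_z$ of these segments, with the same normals. The discs $U_z$ are components of $\cU_z$, so any two are equal or disjoint. Summing over the distinct discs, we get $D\chi_{E_z}=\sum D\chi_{U_z}$. Hence $E_z$ is the union of these discs up to a null set. So every component of the open set $\cU_z$ meets one of them, and is therefore equal to it.
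\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CMC}]
\emph{Step 1: The components of $\cU$ are solids of revolution.} Let $\mathcal Z$ be the set of full measure given by Lemma~\ref{lem:Slices}. Let $z_0\in\mathcal Z$, and let $c$ be the center of a component of $\cU_{z_0}$. Let $I\subset\R$ be the maximal interval around $z_0$ on which $(c,z)\in\cU$. Then $I=\R$ or $|I|\leq L$. For $z\in I$ let $\rho(z)$ be the radius of the largest disc about $c$ in $\cU_z$. By Lemma~\ref{lem:Touch}(iii), $\rho^2$ is Lipschitz continuous and tends to zero at finite endpoints of $I$.

For $z\in I\cap\mathcal Z$ let $B'_{R(z)}(c(z))$ be the component of $\cU_z$ containing $c$. Let $z,\tilde z\in\mathcal Z$ be close to each other and lie in a fixed compact part of $I$. The lens over the disc at height $z$ contains $(c,\tilde z)$. So its slice at height $\tilde z$ lies in the disc at that height, which means
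\[
|c(z)-c(\tilde z)|\leq R(\tilde z)-R(z)+C|z-\tilde z|.
\]
Adding the same inequality with $z$ and $\tilde z$ exchanged, we see that $c(\cdot)$ has a locally Lipschitz extension to $I$. By Lemma~\ref{lem:Slices} it is constant near every point of $I\cap\mathcal Z$. Hence $c(\cdot)\equiv c$, and $R=\rho$ on $I\cap\mathcal Z$.

The set $\cC=\{|x'-c|<\rho(z),\ z\in I\}$ lies in $\cU$, and its boundary lies in $\Sigma$. So it is a component of $\cU$. Every component arises in this way. Moreover $\rho$ is a smooth solution of
\begin{equation}\label{eq:ODE}
\frac1{\rho\sqrt{1+\rho'^2}}-\frac{\rho''}{(1+\rho'^2)^{3/2}}=\lambda
\end{equation}
on an open subset of $I$ of full measure.

\emph{Step 2: There are no kinks and no hidden parts.} If a $C^2$-function touches $\rho$ from below, then by Lemma~\ref{lem:Touch}(i) it satisfies \eqref{eq:ODE} with ``$\geq$'' at the touching point. As $\rho$ is locally Lipschitz and positive, the second derivatives of such functions are locally bounded from above. So $\rho$ is locally semiconcave. Together with \eqref{eq:ODE}, this shows that
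\[
\mathfrak m=\sqrt{1+\rho'^2}-\lambda\rho-\big(\rho\,\tau(\rho')\big)'
\]
is a nonnegative measure on $I$. Multiply by $2\pi\rho$ and integrate over $I$, or over one period if $I=\R$. The boundary terms vanish, and we obtain
\[
\int_{\partial\cC}(1+\nu_z^2)\,d\cH^2=2\lambda|\cC|+2\pi\int\rho\,d\mathfrak m.
\]
The boundaries of two components share at most one point at each height, and so they overlap in a null set. Summing over all components and using $\theta\geq1$ and \eqref{eq:Virial}, we get
\[
2\lambda|E|=\int(1+\nu_z^2)\,d\|W\|\geq\sum_\cC\int_{\partial\cC}(1+\nu_z^2)\,d\cH^2\geq2\lambda|E|.
\]
Equality holds throughout. Hence every $\mathfrak m$ vanishes, and $W$ is the sum of the surfaces $\partial\cC$, each with multiplicity one.

\emph{Step 3: Conclusion.} Since $\mathfrak m=0$, the function $\rho$ solves \eqref{eq:ODE} on all of $I$. Thus $2\rho/\sqrt{1+\rho'^2}-\lambda\rho^2$ is constant. If $I$ is bounded, this constant is zero and $\cC$ is a ball. If $I=\R$, then $\cC$ is a solid unduloid. In both cases $\max\rho\geq1/\lambda$ by \eqref{eq:ODE}. By Lemma~\ref{lem:Touch}(iii) the volumes $|\cC|$ are bounded from below, so there are finitely many components. The convergence of the areas follows from $P(E_k)\to\|W\|(M)$.
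\end{proof}

\begin{corollary}\label{cor:Area}
Let $U_1,\dots,U_N$ be as in Theorem~\ref{thm:CMC}, and suppose that $\bigcup_i\partial U_i$ meets every horizontal plane. Then
\[
\Big(\sum_iP(U_i)\Big)^2\geq4\pi L\sum_i|U_i|,
\]
with equality only for a single round cylinder.
\end{corollary}

\begin{proof}
Let $P$ be the total area and $\mathsf V$ the total volume. If all $U_i$ are balls, then $4N/\lambda\geq L$. Hence $P=16\pi N/\lambda^2\geq4\pi L/\lambda$. As $P=\frac32\lambda\mathsf V$, we obtain $P^2\geq6\pi L\mathsf V$.

Otherwise let $U_1$ be a solid unduloid, and let $P'$ and $\mathsf V'$ be the total area and volume of the other sets. The identity \eqref{eq:Virial} holds for each $U_i$, so $P'\geq\lambda\mathsf V'$. Lemma~\ref{lem:Unduloid} gives $\lambda P(U_1)\geq2\pi L$, and hence $2P(U_1)P'\geq4\pi L\mathsf V'$. With the parameter $B$ of that lemma we conclude
\begin{equation}\label{eq:Gap}
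P^2-4\pi L\mathsf V\geq P(U_1)^2-4\pi L|U_1|+P'^2\geq\frac{B^4}6P(U_1)^2+P'^2.\qedhere
\end{equation}
\end{proof}

\section{Break-Up in Finite Time}\label{sec:Break}

In this section $\Omega$ is a periodic container. Below the area of the cylinder, small dissipation forces a gap.

\begin{proposition}\label{prop:Gap}
For every $P_0<2\pi rL$ there are $\delta,w>0$ with the following property. Let $E\Subset\Omega$ be of class $C^2$ with $|E|=\pi r^2L$ and $P(E)\leq P_0$. If $H=\mu|_{\partial E}$ with $\|\nabla\mu\|_{L^2(\Omega)}\leq\delta$, then $E$ is disjoint from some slab $\{z_0<z<z_0+w\}$.
\end{proposition}

\begin{proof}
Otherwise there are such sets $E_k$ with $\|\nabla\mu_k\|_{L^2}\to0$ which meet every slab of width $1/k$. By Lemma~\ref{lem:Curv}, Theorem~\ref{thm:CMC} applies. Every nonempty slice of a bounded subset of $M$ contains boundary points. Hence the Hausdorff limit of $\partial E_k$ meets every horizontal plane. Corollary~\ref{cor:Area} gives $P_0^2\geq4\pi L\cdot\pi r^2L$, a contradiction.
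\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:Main}
Let $P_0<2\pi rL$. There is a constant $C=C(\Omega,r,P_0)$ such that the following holds for all $\eta^\pm,\sigma,m>0$. If $\Omega^+(0)$ is a thread of volume $\pi r^2L$ and $\cE_0\leq\sigma P_0$, then every regular solution on $[0,T)$ satisfies
\[
T\leq\frac C{m\sigma}.
\]
\end{theorem}

\begin{proof}
The sets $\Omega^+(t)$ are isotopic to $\Omega^+(0)$, so they are threads and meet every slab. They have volume $\pi r^2L$. By \eqref{eq:Energy} their area is at most $P_0$ for a.e.\ $t$. Proposition~\ref{prop:Gap}, applied to $\mu/\sigma$, gives $\|\nabla\mu(t)\|_{L^2}>\sigma\delta$ for a.e.\ $t$. Using \eqref{eq:Energy} once more, we obtain $m\sigma^2\delta^2T\leq\sigma P_0$.
\end{proof}

\begin{remark}\label{rem:Plateau}
Let $L>2\pi r$, and let $\Omega$ contain the closed cylinder $\{|x'|\leq r\}$. The threads
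\[
|x'|<r\,\big(1+\tfrac{\eps^2}2\big)^{-1/2}\big(1+\eps\cos(2\pi z/L)\big)
\]
have volume $\pi r^2L$ and area
\[
2\pi rL\Big(1-\frac{\eps^2}4\Big(1-\frac{4\pi^2r^2}{L^2}\Big)+O(\eps^3)\Big).
\]
For small $\eps\neq0$ and $v_0=0$ they satisfy \eqref{eq:Plateau}. This condition is open with respect to $C^1$-perturbations of the surface and $L^2$-perturbations of the velocity. So every $C^\infty$-neighborhood of the cylinder at rest contains an open set of data, not subject to any symmetry, which become singular in finite time.
\end{remark}

For the Mullins-Sekerka flow we can follow the thread beyond the singularity. Let $\Omega$ be a box and $m=\sigma=1$. For a time step $h>0$, let $E^h_0=E_0$, and let $E^h_n$ minimize
\[
P(E)+\frac1{2h}\|\chi_E-\chi_{E^h_{n-1}}\|_{H^{-1}}^2
\]
among sets of volume $|E_0|$. Here $P$ is the perimeter. The minimizers have $C^2$-boundaries, and $H=\mu^h_n$ on $\partial E^h_n$ for a solution of $\Delta\mu^h_n=(\chi_{E^h_n}-\chi_{E^h_{n-1}})/h$. Moreover
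\begin{equation}\label{eq:Discrete}
P(E^h_n)+\frac h2\|\nabla\mu^h_n\|_{L^2}^2\leq P(E^h_{n-1}).
\end{equation}
A \emph{flat flow} $E(t)$ is a limit of $E^h_{\lfloor t/h\rfloor}$ in $L^1$, for a.e.\ $t>0$, along a sequence $h\to0$. Flat flows exist for all initial sets of finite perimeter. See \cite{LS} and \cite[Section~3]{FJM} for these facts.

\begin{theorem}\label{thm:Flat}
Let $|E_0|=\pi r^2L$ and $P(E_0)<2\pi rL$. There are $w,C>0$ such that every flat flow starting from $E_0$ has the following property. For all $t$ outside a set of measure at most $C$, some horizontal slab of width $w$ meets $E(t)$ in a null set.
\end{theorem}

\begin{proof}
Take $\delta$ and $w$ from Proposition~\ref{prop:Gap} with $P_0=P(E_0)$. Let $\mathcal B_h$ be the set of times $t$ with $t<h$ or $\|\nabla\mu^h_{\lfloor t/h\rfloor}\|_{L^2}>\delta$. By \eqref{eq:Discrete}, $|\mathcal B_h|\leq h+2P_0/\delta^2$. If $t\notin\mathcal B_h$ for infinitely many $h$ of the sequence, then the corresponding discrete sets miss slabs of width $w$. For a.e.\ such $t$, the set $E(t)$ misses a limit of these slabs. The remaining times lie in $\liminf\mathcal B_h$, whose measure is at most $2P_0/\delta^2$ by Fatou's lemma.
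\end{proof}

\section{Qualitative Behavior near the Threshold and in Bounded Domains}\label{sec:Qual}

The first result of this section covers all small perturbations of the cylinder, including those which raise the energy.

\begin{theorem}\label{thm:Near}
Let $\Omega$ be a periodic container and $L\notin2\pi r\mathbb N$. There is $\eps_0>0$ with the following property. Let $\Omega^+(0)$ be a thread of volume $\pi r^2L$, and let $\cE_0\leq\sigma(2\pi rL+\eps_0)$. If a regular solution exists on $[0,\infty)$, then there are times $t_k\to\infty$ along which $\Gamma(t_k)$ converges to a round cylinder of radius $r$, both in the Hausdorff distance and in area.
\end{theorem}

\begin{proof}
By \eqref{eq:Energy} there are $t_k\to\infty$ with $\|\nabla\mu(t_k)\|_{L^2}\to0$ and $P(\Omega^+(t_k))\leq2\pi rL+\eps_0$. By Lemma~\ref{lem:Curv} and Theorem~\ref{thm:CMC}, a subsequence of $\Gamma(t_k)$ converges to a configuration as in Corollary~\ref{cor:Area}. It has volume $\pi r^2L$ and area $P\leq2\pi rL+\eps_0$. We show that for small $\eps_0$ only the cylinder has these properties.

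Otherwise there is a sequence of such configurations, none of them a single cylinder, with $P\to2\pi rL$. They cannot consist of balls only, since then $P^2\geq6\pi^2r^2L^2$. By \eqref{eq:Virial} the numbers $\lambda$ are bounded. So the area of every ball or unduloid which occurs is bounded from below. Now \eqref{eq:Gap} shows that eventually there is a single unduloid, with parameter $B>0$, and that $B\to0$. By Lemma~\ref{lem:Unduloid}, $\lambda P\to2\pi L$. Hence $\lambda\to1/r$, and the smallest period of the unduloid tends to $2\pi r$. Since $L$ is a multiple of this period, $L\in2\pi r\mathbb N$, a contradiction.
\end{proof}

Finally we return to the setting of \cite{AW}. Here Lemma~\ref{lem:Mono} suffices, and the compactness theorem is not needed.

\begin{theorem}\label{thm:Dumbbell}
Let $\Omega\subset\R^3$ be a bounded domain with $C^4$-boundary. Let $E_*\Subset\Omega$ be the union of two balls with disjoint closures. There are $\eps_0,C>0$, depending on $\Omega$, $E_*$, $\eta^\pm$, $\sigma$ and $m$, such that the following holds for $\eps\leq\eps_0$. If $\Omega^+(0)$ is connected and
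\[
|\Omega^+(0)\triangle E_*|\leq\eps,\qquad\cE_0\leq\sigma P(E_*)+\eps,
\]
then every regular solution on $[0,T)$ satisfies $T\leq C\eps^{3/2}$.
\end{theorem}

Such data are obtained by joining the two balls by a thin tube. So they include an open set of surfaces diffeomorphic to a sphere.

\begin{proof}
Let $D(t)$ be the time integral in \eqref{eq:Energy}. By \eqref{eq:Transport} and Korn's inequality,
\begin{equation}\label{eq:Weak}
\Big|\int_{\Omega^+(t)}\varphi-\int_{E_*}\varphi\Big|\leq C_\varphi\big(\eps+\sqrt{tD(t)}\big)\qquad\text{for }\varphi\in C_c^\infty(\Omega).
\end{equation}
Let $\Pi$ be a plane which separates the balls and has distance at least $2\rho_1>0$ from both. Let $A_\Pi(t)$ be the area of the part of $\Gamma(t)$ within distance $\rho_1$ of $\Pi$. Choose $\xi\in C_c^\infty(\Omega;\R^3)$ with $|\xi|\leq1$, with $\xi=\nu$ on $\partial E_*$, and with $\xi=0$ within distance $\rho_1$ of $\Pi$. Then
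\[
A_\Pi(t)\leq\int_{\Gamma(t)}(1-\xi\cdot\nu)=P(\Omega^+(t))-P(E_*)-\Big(\int_{\Omega^+(t)}\Div\xi-\int_{E_*}\Div\xi\Big).
\]
With \eqref{eq:Energy}, \eqref{eq:Weak} and Young's inequality this gives
\[
A_\Pi(t)+D(t)\leq C_1(\eps+t)\qquad\text{for a.e. }t.
\]

Let $\eps+t\leq s_0$, where $s_0$ is a small constant. By \eqref{eq:Weak} the connected set $\Omega^+(t)$ meets both balls. Hence there is a point $x_0\in\Gamma(t)\cap\Pi$. Apply Lemma~\ref{lem:Mono} at $x_0$ with $s\to0$ and $\rho^2=C_1(\eps+t)$. We obtain $\pi\leq1+C\rho^{1/2}\|\mu\|_{H^1}$. The identity \eqref{eq:GT} for $\mu/\sigma$, with $X=x$, bounds the mean value of $\mu$ and gives $\|\mu\|_{H^1}\leq C(1+\|\nabla\mu\|_{L^2})$. Therefore $\|\nabla\mu(t)\|_{L^2}^2\geq c\,(\eps+t)^{-1/2}$ if $s_0$ is small.

Integrating in time, we find $c\,t\,(\eps+t)^{-1/2}\leq D(t)\leq C_1(\eps+t)$. That is, $t\leq C(\eps+t)^{3/2}$ for all $t<T$ with $\eps+t\leq s_0$. For small $\eps$ this fails at $t=\eps$. So $T\leq\eps$, and then $T\leq C(2\eps)^{3/2}$.
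\end{proof}

\appendix
\section{The Area of Unduloids}

\begin{lemma}\label{lem:Unduloid}
To every solid unduloid $U\subset M$ of mean curvature $\lambda>0$ there belongs a number $B\in[0,1)$, which vanishes only for the cylinder, such that
\[
\lambda P(U)\geq2\pi L,\qquad4\pi L|U|\leq\Big(1-\frac{B^4}6\Big)P(U)^2.
\]
As $B\downarrow0$, the ratio $\lambda P(U)/L$ and $\lambda$ times the smallest period of $U$ both tend to $2\pi$.
\end{lemma}

\begin{proof}
By scaling we may assume $\lambda=1$. Parametrize the profile curve by arc length $s$. By \eqref{eq:ODE}, the quantity $f=2\rho\dot z-\rho^2$ is constant. At a minimum of $\rho$ we have $\rho\leq1$, so $f\in(0,1]$. Put $B^2=1-f$. The function $u=\rho^2$ satisfies $\dot u^2=4B^2-(u-1-B^2)^2$. After a shift of $s$ this gives the well-known representation $\rho=|1+Be^{is}|$, cf.\ \cite{Ke}.

Let $\mathsf a$ and $\mathsf b$ be the mean values of $\rho$ and $f/\rho$ over $0\leq s\leq2\pi$, and let $t=1+\mathsf b/\mathsf a$. This piece of the surface has area $P=4\pi^2\mathsf a$ and height
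\[
\ell=\int_0^{2\pi}\frac{f+\rho^2}{2\rho}\,ds=\pi\mathsf at.
\]
Let $\mathsf V$ be its volume. Then $\int(1+\nu_z^2)=2\mathsf V$ as in \eqref{eq:Virial}, and
\[
\int(1-\nu_z^2)=\int2\pi\rho\dot z\,dz=\pi f\ell+\mathsf V.
\]
Adding these identities gives $3\mathsf V=2P-\pi f\ell$. The ratios in the lemma are the same for $U$ as for this piece, so
\[
\frac{P(U)}L=\frac{4\pi}t,\qquad\frac{4\pi L|U|}{P(U)^2}=\frac{t(8-ft)}{12}.
\]

Let $x=B^2$. By Parseval's identity,
\[
\mathsf a=\sum_{n\geq0}\binom{1/2}n^2x^n\geq1+\frac x4,\qquad\mathsf b=(1-x)\sum_{n\geq0}\binom{-1/2}n^2x^n\leq1-\frac{3x}4.
\]
The second inequality holds because the coefficients $1,\frac14,\frac9{64},\dots$ decrease. Thus $t\leq t_0:=(8-2x)/(4+x)\leq2$, which proves the first assertion. The function $t\mapsto t(8-ft)$ is increasing for $t\leq2$, and
\[
12-t_0(8-ft_0)=\frac{64x^2-4x^3}{(4+x)^2}\geq2x^2.
\]
This proves the second assertion. The limits follow from $\mathsf a\to1$ and $t\to2$ as $B\to0$.
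\end{proof}

\end{document}
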